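# Linearly stable multipole Floquet solitons of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the envelope equations for two edge states of a Floquet topological insulator support linearly stable solitons with any number of poles. They are chains of out-of-phase pulses in one edge state, bound by a weak nodeless beam in the other. Stability is controlled by the ratio $s$ of the decay rates of the two components, an explicit function of the dispersion and nonlinear coefficients. For $s<1/2$ stable dipoles always exist, and stable $N$-poles exist for all but finitely many $s$. For $1/2<s<1$ we obtain the growth rates in closed form. The known metastable dipoles of the helical kagome array belong to the latter range. Under a generic condition on the edge spectrum, retuning the two carrier momenta brings the same array into the stable range.

PhySH Subject Headings: Solitons; Topological insulators; Floquet systems.

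&nbsp;

Photonic topological insulators guide light along their boundaries in states that resist backscattering [1]. Arrays of helical waveguides realize such phases through a periodic modulation along the propagation direction [2]. Nonlinearity can arrest the spreading of an edge wavepacket and turn it into a soliton [3]. Edge solitons were predicted [4] and observed [5] in Floquet arrays, and two-component versions were found in photonic [6] and mechanical [7] lattices.

Excited edge solitons were introduced by Ivanov *et al.* [8], who numerically found dipole Floquet solitons (FSs) in a kagome array. These dipoles are metastable: their envelopes have a small but positive instability growth rate. Dipoles and tripoles were later obtained numerically in a static valley Hall lattice, using carriers with different momenta [9]. They withstood input noise when the nodeless component dominated, but their stability was not proved.

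The theory of coupled nonlinear Schrödinger (NLS) equations has suggested that instability is unavoidable. A weak guided beam can bind out-of-phase solitons, acting as a "solitonic gluon" [10], and such trains were constructed by tail matching [11]. For equal dispersions, however, tail matching gave an unstable phase mode [12]. Pelinovsky and Yang found all the multihump solitons that they examined in the nonintegrable cubic model to be unstable [13]. Rigorous instability criteria near the bifurcation from a scalar soliton followed [14]. Stability is known numerically for saturable media [13,15] and rigorously for the integrable Manakov system [16]. Recent work on multibump states of the nonintegrable system addresses existence only [17].

Here we show that multipole FSs of every order can have a growth rate of exactly zero. As in Ref. [8], an FS is a state bifurcating from linear edge modes whose envelope is a soliton of the period-averaged equations, and our theorems concern those equations. To our knowledge, they give the first proof of linear stability for sign-changing bright solitons of nonintegrable, incoherently coupled cubic NLS equations.

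The field in the array obeys

$$
i\psi_z=-\tfrac12\Delta_\perp\psi-\mathcal R(\mathbf r,z)\psi-|\psi|^2\psi ,\tag{1}
$$

where $\mathcal R$ is periodic in $z$ and in the coordinate $y$ along the edge. Take two edge states $\phi_\nu e^{ib_\nu z}$, $\nu=\alpha,\beta$, with equal group velocities $-b_\nu'$ and with $b''_\nu<0$. Primes on $b_\nu$ denote derivatives in the Bloch momentum. In the comoving coordinate $Y$ the envelopes satisfy (see Ref. [8] and Appendix A)

$$
i\partial_zA_{\alpha,\beta}=\tfrac12b''_{\alpha,\beta}\partial_Y^2A_{\alpha,\beta}-\left(\chi_{\alpha,\beta}|A_{\alpha,\beta}|^2+2\chi_{\rm x}|A_{\beta,\alpha}|^2\right)A_{\alpha,\beta}.\tag{2}
$$

The coefficients $\chi_\nu$ and $\chi_{\rm x}$ are the period-averaged integrals of $|\phi_\nu|^4$ and $|\phi_\alpha\phi_\beta|^2$.

Let $b^{\rm nl}_\nu>0$ be the nonlinear shifts of the propagation constants. Put $t=b_\beta^{\rm nl}z$, $X=(2b_\beta^{\rm nl}/|b''_\beta|)^{1/2}Y$, $\mu=b_\alpha^{\rm nl}/b_\beta^{\rm nl}$, and $(A_\beta,A_\alpha)=(2b_\beta^{\rm nl}/\chi_\beta)^{1/2}(e^{it}u,e^{i\mu t}v)$. Then

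$$
\begin{aligned}
iu_t&=-u_{XX}+u-(2|u|^2+g|v|^2)u,\\
iv_t&=-mv_{XX}+\mu v-(g|u|^2+h|v|^2)v,
\end{aligned}\tag{3}
$$

with $m=b''_\alpha/b''_\beta$, $g=4\chi_{\rm x}/\chi_\beta$, and $h=2\chi_\alpha/\chi_\beta$.

The scalar soliton $u=Q=\operatorname{sech}X$ guides the normalized mode $\varphi=Q^s/\sqrt{I(s)}$ at $\mu=\mu_0=ms^2$. Here $I(s)=\int Q^{2s}dX=\sqrt\pi\,\Gamma(s)/\Gamma(s+\frac12)$, and $s>0$ solves

$$
s(s+1)=\frac gm=\frac{4\chi_{\rm x}b''_\beta}{\chi_\beta b''_\alpha}.\tag{4}
$$

An *$N$-pole* is a real localized stationary solution $(U,V)$ of Eq. (3) in which $V>0$ and $U$ has exactly $N-1$ zeros. We call it *linearly stable* if every solution of the linearized equation stays, for all $t$, within a constant multiple of its initial $H^1$ norm from the span of the translation mode and the two phase modes. This excludes eigenvalues with $\operatorname{Re}\lambda\ne0$.

For a small parameter $\delta>0$, set

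$$
B=\frac{2^{1-s}ms}{I(s)},\qquad \epsilon^2=\frac{\delta^{1-s}}{sB}.
$$

Our solutions have the following form as $\delta\to0$, with errors in $H^1$:

$$
\begin{gathered}
U=\sum_{j=1}^N(-1)^jQ(X-\xi_j)+o(1),\qquad
\frac V\epsilon=\sum_{j=1}^Nc_j\varphi(X-\xi_j)+o(1),\\
\xi_{j+1}-\xi_j=\ln\frac{8}{\delta f_j}+o(1).
\end{gathered}\tag{5}
$$

**Theorem 1.** *For each $N\ge2$ there is a finite set $\Sigma_N$, depending only on $N$, with the following property. Let $m,h>0$ and $s\in(0,\frac12)\setminus\Sigma_N$. For all sufficiently small $\delta$, Eq. (3) with $\mu=\mu_0+B\delta^s$ has a linearly stable $N$-pole of the form (5). Here $c_j^2=f_{j-1}+f_j$, $f_0=f_N=0$, and $f_1,\dots,f_{N-1}>0$ solve*

$$
f_j^{2-2s}=(f_{j-1}+f_j)(f_j+f_{j+1}).\tag{6}
$$

*One can take $\Sigma_2=\emptyset$ and $\Sigma_3=\{1/3\}$.*

By Eq. (4), the condition $s<1/2$ reads

$$
\frac{\chi_{\rm x}}{\chi_\beta}\,\frac{b''_\beta}{b''_\alpha}<\frac3{16}.\tag{7}
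$$

For all but countably many such $s$, one set of coefficients supports stable solitons of every order. The theorem also covers the symmetric model $m=1$, $h=2$ of Ref. [13] when the ratio of cross- to self-phase modulation is below $3/8$. Multihump solitons of that model are therefore not all unstable.

For the dipole, $f_1=c_1=c_2=1$. The relative phase of the poles oscillates with frequency $2\sqrt\delta$ and their separation with frequency $2\sqrt{(1-s)\delta}$, to leading order. The dipole is also nonlinearly orbitally stable against perturbations that keep $u$ odd and $v$ even (Appendix C).

The threshold has a simple origin. Neighboring poles repel with a force of order $\delta$, while the weak beam attracts them with a force of order $\epsilon^2\delta^s$. Balance requires $\epsilon^2\sim\delta^{1-s}$. The weak beam thus has a nonlinear shift of order $\delta^{1-s}$ and tunnels between poles at a rate of order $\delta^s$. For $s<1/2$ tunneling dominates, and the beam follows the poles adiabatically, like the bonding electron of a molecular ion. For $s>1/2$ each pole is nearly an isolated vector soliton, which is the starting point of tail matching. To treat that case, define

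$$
\gamma=ms^{3/2},\qquad \kappa=(h-2\gamma^2)\,\frac{I(2s)}{I(s)^2}.\tag{8}
$$

**Theorem 2.** *Let $m,h>0$, $\frac12<s<1$, $\kappa\ne0$, and $N\ge2$. For all sufficiently small $\delta$, Eq. (3) with $\mu=\mu_0+\kappa\epsilon^2$ has an $N$-pole of the form (5) with $f_j=c_j=1$. Its linearization has eigenvalues $\lambda=\sqrt\delta\,[\Lambda+o(1)]$, where*

$$
\Lambda^2=-8\zeta\sin^2\frac{\pi l}{2N},\qquad
\zeta^2-\Big(1-\gamma^2-\frac\kappa s\Big)\zeta-\frac\kappa s=0,\tag{9}
$$

*for $l=1,\dots,N-1$. The $N$-pole is unstable if $\kappa>0$ or if $\chi_{\rm x}/\chi_\beta\ge3/(4\sqrt2)\approx0.53$.*

For strongly overlapping edge states, the bound (7) is therefore the sharp stability threshold of these chains within $0<s<1$.

The kagome carriers of Ref. [8] have $b''_\alpha=-0.67331$, $b''_\beta=-0.16827$, $\chi_\alpha=0.31048$, $\chi_\beta=0.36011$, and $\chi_{\rm x}=0.31973$. These values give $\chi_{\rm x}/\chi_\beta\approx0.89$, $s\approx0.567$, and $\kappa\approx-0.91$. By Theorem 2, solitons of every order exist just below the line $b_\alpha^{\rm nl}=\mu_0b_\beta^{\rm nl}\approx1.28\,b_\beta^{\rm nl}$, on which the poles separate. The roots $\zeta$ are complex, and the dipole has an oscillatory instability with $\operatorname{Re}\lambda\approx1.7\sqrt\delta$. This accounts for the finding of Ref. [8] that the growth rate is positive but vanishes at the splitting border.

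These carriers miss the stable range narrowly. At fixed nonlinear coefficients, lowering $b''_\beta/b''_\alpha$ from $0.25$ to $0.21$ would satisfy Eq. (7). The array itself need not be changed, because the two momenta can differ. In Appendix A we follow both branches at matched velocities for as long as they remain concave and localized. Unless their velocity ranges coincide exactly, every $s\in(0,\frac12)$ is attained along the way.

In conclusion, the envelope equations of a Floquet insulator support linearly stable solitons with any number of poles under the explicit condition (7). The metastability found earlier is a property of the chosen carriers. Three questions remain open. The reduction of Eq. (1) to Eq. (2) is asymptotic, so we do not bound radiation in the full array. We do not prove nonlinear stability against general perturbations. Finally, we have not computed the retuned momenta or how small $\delta$ must be. The theorems use only Eq. (2), so they apply equally to valley Hall, mechanical, and atomic systems described by it.

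## Appendix A: Envelope model and choice of the carriers

### 1. Carriers with different momenta

Ref. [8] derives Eq. (2) by a multiple-scale expansion for $k_\alpha=k_\beta$. The extension to $k_\alpha\ne k_\beta$, used in Ref. [9] for a static lattice, goes as follows.

The linear terms act on each carrier separately and are unchanged. At carrier $\alpha$ the cubic term gives $(|A_\alpha\phi_\alpha|^2+2|A_\beta\phi_\beta|^2)A_\alpha\phi_\alpha$. The intensities $|\phi_\nu|^2$ are lattice periodic for any momenta, so projection and averaging give Eq. (2).

The remaining terms have momentum and propagation constant $(2k_\alpha-k_\beta,\,2b_\alpha-b_\beta)$, or the same with $\alpha\leftrightarrow\beta$. As in Ref. [8], we assume that these four-wave mixing terms are nonresonant. For mutually incoherent beams they are absent.

### 2. Reaching the stable range

Consider the maximal arc of branch $\nu$ through the carrier of Ref. [8] on which the state is localized and $b''_\nu<0$. The velocity is monotonic along the arc and covers an open interval $\mathcal J_\nu$.

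We assume that each arc ends in one of the two usual ways. At an *inflection point*, $b''_\nu\to0$ and the state stays localized. At a *merger with the bulk*, the fraction of $\chi_\nu$ contributed by any fixed strip along the edge tends to zero.

**Lemma 1.** *If $\mathcal J_\alpha\ne\mathcal J_\beta$, every $s\in(0,\frac12)$ is attained by a velocity-matched pair, with one of the two branches carrying the poles.*

*Proof:* Let $\rho_\nu=\chi_{\rm x}b''_\nu/(\chi_\nu b''_{\nu'})$, where $\nu'$ is the other branch. If branch $\nu$ carries the poles, then $s(s+1)=4\rho_\nu$. Both $\rho_\nu$ are positive and continuous on $\mathcal J_\alpha\cap\mathcal J_\beta$.

Some endpoint of this interval ends one arc, say $\nu$, and is interior to the other. At an inflection point, $\rho_\nu\to0$. At a merger, the Cauchy–Schwarz inequality, applied inside and outside a wide strip, gives $\rho_\alpha\rho_\beta=\chi_{\rm x}^2/(\chi_\alpha\chi_\beta)\to0$.

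In both cases $\min_\nu\rho_\nu\to0$. At the starting point $\min_\nu\rho_\nu\approx0.222>3/16$, so the intermediate value theorem applies. $\Box$

## Appendix B: Construction of multipole solitons

We regard $\Psi=(u,v)$ as a real four-component field. The real $L^2$ product is $\langle\cdot,\cdot\rangle$, and $J$ is multiplication by $i$. Equation (3) is $J\Psi_t=S'(\Psi)$, where

$$
\begin{gathered}
S=\int\Big[\tfrac12\big(|u_X|^2+|u|^2+m|v_X|^2+\mu|v|^2\big)-P\Big]dX,\\
P=\tfrac12|u|^4+\tfrac g2|u|^2|v|^2+\tfrac h4|v|^4 .
\end{gathered}
$$

The *index* of a quadratic form is its number of negative directions. The symbol $O(\delta^{a-})$ means $O(\delta^{a'})$ for every $a'<a$. Throughout, $0<s<1$, and $\sigma=\mu-\mu_0$ is $O(\delta^s+\epsilon^2)$.

### 1. A single pole

At $\Psi=(Q,0)$ and $\sigma=0$, the Hessian $S''$ splits into

$$
\ell_+=-\partial_X^2+1-6Q^2,\qquad \ell_-=-\partial_X^2+1-2Q^2,
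$$

and two copies of $H=-m\partial_X^2+\mu_0-gQ^2$. Their kernels are spanned by $Q'$, $Q$, and $\varphi$, respectively. The only negative eigenvalue is a simple one of $\ell_+$, and the remaining spectrum is positive and separated from zero. From $\ell_-(XQ)=-2Q'$ and $\ell_+(Q+XQ')=-2Q$ we get

$$
\langle Q',\ell_-^{-1}Q'\rangle=\tfrac12,\qquad\langle Q,\ell_+^{-1}Q\rangle=-\tfrac12 .\tag{B1}
$$

**Lemma 2.** *For any $n$ there are polynomials in $|a|^2$ and $\sigma$,*

$$
u_a=Q+|a|^2(u_1+\cdots),\qquad v_a/a=\varphi+\cdots,\qquad\Theta=\sigma-\kappa|a|^2+\cdots,
$$

*such that*

$$
S'(u_a,v_a)=(0,a\Theta\varphi)+O\big((|a|^2+|\sigma|)^n\big).\tag{B2}
$$

*The coefficient functions are real and even. With all their derivatives, they decay at every exponential rate below $1$ for $u_a$, and below $s$ for $v_a$. Moreover, $\|u_a\|^2=2-\mu_0|a|^2+\cdots$, and $\kappa$ is given by Eq. (8) and satisfies $\kappa>-\mu_0^2$.*

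*Proof:* Solve order by order. The operator $\ell_+$ is invertible on even functions, $H$ is invertible on $\varphi^\perp$, and $\Theta$ absorbs the component along $\varphi$. Each forcing term contains a factor of the component being solved for, so variation of constants preserves the stated decay.

With $\Xi=g\varphi^2Q$, the first order gives

$$
u_1=\ell_+^{-1}\Xi,\qquad\kappa=h\int\varphi^4dX+2\langle\Xi,\ell_+^{-1}\Xi\rangle .
$$

Using $I(s+1)=2sI(s)/(2s+1)$, we find $\langle Q,u_1\rangle=-\frac12\langle Q+XQ',\Xi\rangle=-\mu_0/2$. This gives $\|u_a\|^2$.

The form $\langle\cdot,\ell_+^{-1}\cdot\rangle$ has index one on even functions and is negative at $Q$. The reversed Cauchy–Schwarz inequality then gives $\langle\Xi,\ell_+^{-1}\Xi\rangle\ge-\mu_0^2/2$. Hence $\kappa>-\mu_0^2$.

To evaluate $\kappa$, let $y$ be the even decaying solution of $\ell_+y=Q^{1+2s}$, and put $\Pi=Q^{2+2s}/(2+2s)$. Multiplying by $Q'$ and integrating gives $Q'y'-Q''y=-\Pi$. Thus $(y/Q')'=-\Pi/Q'^2$ and $y(0)=-\Pi(0)$. Two integrations by parts yield

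$$
\int_\tau^\infty Q^{1+2s}y\,dX=\frac{1}{(2+2s)^2}\Big[\int_\tau^\infty\frac{Q^{4s}\,dX}{\sinh^2X}-\frac1\tau\Big]+O(\tau)\;\xrightarrow[\tau\to0]{}\;-\frac{sI(2s)}{2(1+s)^2}.
$$

Therefore $\langle\Xi,\ell_+^{-1}\Xi\rangle=-\gamma^2I(2s)/I(s)^2$, which proves Eq. (8). $\Box$

For $|a|=O(\epsilon)$ we fix $n$ so that the remainder in Eq. (B2) is $O(\delta^2)$. Integrating in $a$ gives

$$
S(u_a,v_a)=S(Q,0)+\tfrac12\sigma|a|^2-\tfrac14\kappa|a|^4+O\big(|a|^2(|a|^2+|\sigma|)^2\big).\tag{B3}
$$

### 2. Reduction to a finite chain

We use a Lyapunov–Schmidt reduction [18]. For $p=(\xi,\theta,c,\vartheta)\in\mathbb R^{4N}$ define

$$
\begin{gathered}
\Phi_j=\big((-1)^je^{i\theta_j}u_{a_j},\,v_{a_j}\big)(X-\xi_j),\\
a_j=\epsilon c_je^{i\vartheta_j},\qquad\xi_{j+1}-\xi_j=\ln(8/\delta)+r_j .
\end{gathered}
$$

The variables $r_j$ and $\ln c_j$ range over a bounded set. Write $Q_j$ and $\varphi_j$ for the translates by $\xi_j$, and let $(Dx)_j=x_{j+1}-x_j$.

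Let $\mathcal Z$ be the span of the $4N$ functions $(e^{i\theta_j}Q_j',0)$, $(ie^{i\theta_j}Q_j,0)$, $(0,\varphi_j)$, and $(0,i\varphi_j)$. Let $\mathcal X\subset H^1$ be its $L^2$-orthogonal complement.

**Lemma 3.** *For small $\delta$ there is a unique small $w(p)\in\mathcal X$ such that $\Psi(p)=\sum_j\Phi_j+w$ satisfies $S'(\Psi)\in\mathcal Z$. It obeys $\|w\|_{H^1}=o(\sqrt\delta)$, and*

$$
\begin{gathered}
S_{\rm r}(p):=S(\Psi(p))=\sum_jS(\Phi_j)+\delta\,[E_0+o(1)],\\
E_0=\sum_{j=1}^{N-1}\Big[e^{-r_j}\cos(D\theta)_j-\frac1se^{-sr_j}c_jc_{j+1}\cos(D\vartheta)_j\Big].
\end{gathered}\tag{B4}
$$

*These estimates persist under differentiation in $p$ and $\sigma$. On $\mathcal X$, the form $\mathcal L=S''(\Psi)$ has index $N$ and a uniformly bounded inverse. At a critical point of $S_{\rm r}$ one has $S'(\Psi)=0$, $H^1=\operatorname{span}\{\partial_i\Psi\}\oplus\mathcal X$, and*

$$
\mathcal L\partial_i\Psi\perp\mathcal X,\qquad\langle\partial_i\Psi,\mathcal L\partial_k\Psi\rangle=\partial_i\partial_kS_{\rm r}.\tag{B5}
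$$

*Proof:* Up to $o(1)$, the potential in $S''(\sum\Phi_j)$ is a sum of $N$ widely separated single-pole potentials. A partition of unity around the poles shows that this operator has $N$ negative eigenvalues bounded away from zero, and $4N$ eigenvalues tending to zero whose eigenspace tends to $\mathcal Z$. The rest of its spectrum lies above a positive constant. This gives the index and the uniform inverse on $\mathcal X$.

Modulo $\mathcal Z$, the residual $S'(\sum\Phi_j)$ consists of the remainders in Eq. (B2) and of cubic monomials involving different poles. Such a monomial is $O(\delta^{1-})$ if it contains only $u$, and $O(\epsilon\delta^{s-})$ otherwise. The residual is therefore $O(\delta^{(1+s)/2-})=o(\sqrt\delta)$. The contraction principle gives $w$ with the same bound, and $w$ changes $S$ by $o(\delta)$.

Next expand $S(\sum\Phi_j)-\sum S(\Phi_j)$. In a quartic monomial where no pole occurs three times, the factors can be grouped into two pairs, each involving different poles. Its integral is $O(\delta^{2-}+\epsilon^2\delta^{2s-})=o(\delta)$. The remaining terms equal

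$$
\tfrac12\sum_{i\ne j}\big[\langle S'(\Phi_i),\Phi_j\rangle-\langle P'(\Phi_i),\Phi_j\rangle\big].
$$

The first product is $o(\delta)$ by Eq. (B2). In the second, non-neighboring poles, the corrections to $Q$ and $\varphi$, and the terms containing $|v_{a_i}|^2$ all contribute $O(\delta^{1+d})$ for some $d>0$. Two integrals remain. As $R\to\infty$, dominated convergence and $H\varphi=0$ give

$$
e^{R}\!\int2Q^3\,Q(X-R)\,dX\to8,\qquad
e^{sR}\!\int gQ^2\varphi\,\varphi(X-R)\,dX\to\frac{2ms\,4^s}{I(s)} .
$$

This proves Eq. (B4). Derivatives of each monomial obey the same bounds as the monomial itself. Differentiating the equation for $w$ gives the same bound for the derivatives of $w$.

Since $w=o(\epsilon)$, the vectors $\partial_\xi\Psi$, $\partial_\theta\Psi$, $\epsilon^{-1}\partial_c\Psi$, and $\epsilon^{-1}\partial_\vartheta\Psi$ approach a basis of $\mathcal Z$. This gives the direct sum and shows that $S_{\rm r}'=0$ forces $S'(\Psi)=0$. Differentiating the relation $S'(\Psi(p))\in\mathcal Z$ at such a point gives Eq. (B5). $\Box$

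The construction commutes with translations, the two phase rotations, reflection, and complex conjugation. Hence $S_{\rm r}$ depends on $\xi,\theta,\vartheta$ only through differences and is even in $(\theta,\vartheta)$. We seek critical points with $\theta=\vartheta=0$, for which $\Psi$ is real.

### 3. The chain for $s<1/2$

Put $\sigma=\eta B\delta^s$ with $\eta$ near $1$. Since $\epsilon^4=o(\delta)$, Eqs. (B3) and (B4) give

$$
S_{\rm r}=\text{const}+\delta\,[E+o(1)],\qquad E=E_0+\frac{\eta|c|^2}{2s}.
$$

With $f_j=e^{-r_j}$, the critical points of $E$ satisfy

$$
f_j^{1-s}=c_jc_{j+1},\qquad\eta c_j^2=f_{j-1}+f_j .\tag{B6}
$$

These equations have the scaling $f\propto\eta^{1/s}$, $|c|^2\propto\eta^{(1-s)/s}$, and they reduce to Eq. (6) at $\eta=1$.

To find a solution, minimize $E_0$ over $r$ and over $|c|=1$, $c_j\ge0$. Minimizing first in $r$ leaves the problem of maximizing $\sum_j(c_jc_{j+1})^{1/(1-s)}$.

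At a maximum no $c_j$ vanishes. Otherwise, raise a zero entry adjacent to a nonzero one to a small value $\tau$ and renormalize. The gain is of order $\tau^{1/(1-s)}$ and the loss is $O(\tau^2)$, and $1/(1-s)<2$. The minimizer thus solves Eq. (B6) for some $\eta>0$, and we rescale it to $\eta=1$.

For variations $\rho_j$ of $r_j$ and $c_jy_j$ of $c_j$, Eq. (B6) brings the Hessian to the form

$$
E''=\sum_jf_j\Big[(1-s)\rho_j^2+2\rho_j(y_j+y_{j+1})+\frac{(Dy)_j^2}{s}-(D\theta)_j^2+\frac{(D\vartheta)_j^2}{s}\Big].\tag{B7}
$$

The tangent plane to the sphere $|c|=\text{const}$ is $\sum_jf_j(y_j+y_{j+1})=0$. Minimizing the $(\rho,y)$ part over $y$ in this plane leaves $\rho^{\mathsf T}W\rho$, where

$$
\begin{gathered}
W=(1-s)F-sG,\qquad F=\operatorname{diag}(f_j),\\
\rho^{\mathsf T}G\rho=\max_y\sum_jf_j\big[2\rho_j(y_j+y_{j+1})-(Dy)_j^2\big].
\end{gathered}
$$

The matrix $G\ge0$ is rational in $f$ and does not contain $s$. At our minimizer, $W\ge0$.

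**Lemma 4.** *There is a finite set $\Sigma_N$ with the following property. For $s\in(0,\frac12)\setminus\Sigma_N$ and every positive solution of Eq. (6), $\det W\ne0$, and the matrices $DD^{\mathsf T}F$ and $DD^{\mathsf T}W$ have no common eigenvalue.*

*Proof:* Let $\Delta(s,f)$ be $\det W$ times the resultant of the two characteristic polynomials. It is a polynomial in $s$ with coefficients rational in $f$.

For each fixed $f>0$ this polynomial is nonzero. Indeed, $W=F-s(F+G)$ with $F+G>0$. For small $s>0$, every eigenvalue of $DD^{\mathsf T}W$ has therefore moved strictly below its value at $s=0$, without reaching zero or a lower eigenvalue of $DD^{\mathsf T}F$.

Suppose that Eq. (6) and $\Delta=0$ have a common positive solution for infinitely many $s$. The set of these solutions is definable in the real exponential field, which is o-minimal and admits analytic cell decomposition [19]. Hence there is a real-analytic solution $f(s)$ on an interval. We regard $s$, $f_j$, and $\ln f_j$ as holomorphic functions on a small disc. The relation $\Delta=0$ makes $s$ algebraic over the field $\mathbb C(f)$. By Eq. (6), this field contains every $f_j^{2s}$.

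We apply Ax's theorem [20]: *if $n\ge1$ holomorphic functions on a disc are linearly independent over $\mathbb Q$ modulo constants, then they and their exponentials generate a field of transcendence degree at least $n+1$ over $\mathbb C$.*

Let $\mathcal V$ be the $\mathbb Q$-span of the $\ln f_j$. Let $k$ and $n$ be the dimensions of $\mathcal V$ and $\mathcal V+s\mathcal V$ modulo constants. Let $l$ be the dimension over $\mathbb C(s)$ of the span of $\mathcal V$ modulo $\mathbb C(s)$. We have $n\ge1$, because $s$ is not algebraic over $\mathbb C$.

The field $\mathbb C(f)$ has transcendence degree at most $k$. Adjoining $s$ adds nothing, and adjoining the $\ln f_j$ adds at most $l$. Ax's theorem, applied to a basis chosen among $\ln f_j$ and $2s\ln f_j$, gives

$$
n+1\le k+l .\tag{B8}
$$

The opposite bound follows from a dimension count of the kind used in Ref. [21]. Let $\mathcal V_0$ be the image of $\mathcal V$ modulo $\mathbb C(s)$, and put $\mathcal V_i=\mathcal V_0+s\mathcal V_0+\dots+s^i\mathcal V_0$. Then $\dim_{\mathbb Q}\mathcal V_1/\mathcal V_0\le n-k$. Multiplication by $s$ maps $\mathcal V_i/\mathcal V_{i-1}$ onto $\mathcal V_{i+1}/\mathcal V_i$, so

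$$
(i+1)\,l\le\dim_{\mathbb Q}\mathcal V_i\le\dim_{\mathbb Q}\mathcal V_0+i(n-k).
$$

Letting $i\to\infty$ gives $l\le n-k$, which contradicts Eq. (B8). $\Box$

For $N=2$ we have $F=1$ and $W=1-s$, so $\Sigma_2=\emptyset$. For $N=3$, Eq. (6) forces $f_1=f_2=f$. The two spectra are then $\{f,3f\}$ and $\{(1-s)f,\,3(1-2s)f\}$, so $\Sigma_3=\{1/3\}$.

Now fix $s\notin\Sigma_N$. Then $W>0$, and the $(\rho,y)$ part of Eq. (B7) is positive definite on the tangent plane. The vector $\rho_j=-2$, $y_j=1-s$ is $E''$-orthogonal to that plane and gives the negative value $-4(1-s)\sum f_j$. The phases $\theta$ contribute $N-1$ further negative directions.

Modulo the three symmetries, $E''$ is thus nondegenerate with index $N$. The implicit function theorem gives an exact solution of the form (5), smooth in $\eta$. By Lemma 3,

$$
\operatorname{index}\mathcal L=2N,\qquad\ker\mathcal L=\operatorname{span}\{\Psi_X,(iU,0),(0,iV)\}.\tag{B9}
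$$

The scaling of Eq. (B6) gives

$$
\partial_\mu\|V\|^2=\frac{\epsilon^2}{B\delta^s}\Big[\frac{1-s}{s}|c|^2+o(1)\Big].\tag{B10}
$$

### 4. The chain for $s>1/2$

Put $\sigma=\kappa\epsilon^2$. Now $\delta=o(\epsilon^4)$, and the terms $S(\Phi_j)$ do not depend on $r$. Hence

$$
\epsilon^{-4}\partial_{c_j}S_{\rm r}\to\kappa(c_j-c_j^3),\qquad
\delta^{-1}\partial_{r_j}S_{\rm r}\to-e^{-r_j}+e^{-sr_j}c_jc_{j+1}
$$

in $C^1$. The limiting system vanishes at $c_j=1$, $r_j=0$, where its Jacobian is block triangular and invertible. This gives the solution in Theorem 2.

### 5. Nodal structure

In both regimes, $U$ is a zero mode of $-\partial_X^2+1-2U^2-gV^2$. For small $\delta$ this operator has exactly $N$ eigenvalues below $1/2$, so Sturm's theorem allows at most $N-1$ zeros. The alternating signs in Eq. (5) give at least $N-1$.

Similarly, $V$ is a zero mode of $-m\partial_X^2+\mu-gU^2-hV^2$. The positive ground state of this operator is asymptotically a combination of the $\varphi_j$ with nonnegative coefficients. It is therefore not orthogonal to $V$, so it is proportional to $V$. Hence $V>0$.

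## Appendix C: Linear stability analysis

### 1. The small eigenvalues

The linearized equation is $J\psi_t=\mathcal L\psi$, and its eigenvalues solve $\mathcal L\psi=\lambda J\psi$. We extend $\langle\cdot,\cdot\rangle$ bilinearly to complex vectors.

For small $\lambda$, the form $\mathcal L-\lambda J$ has a uniformly bounded inverse $\mathcal K(\lambda)$ on $\mathcal X$. Write $\psi=\sum q_i\partial_i\Psi+\tilde w$ with $\tilde w\in\mathcal X$. By Eq. (B5), the eigenvalue problem is equivalent to $\tilde w=\lambda\mathcal KJ\sum q_i\partial_i\Psi$ together with $M(\lambda)q=0$, where

$$
\begin{gathered}
M(\lambda)=S_{\rm r}''-\lambda\Omega+\lambda^2\mathcal G(\lambda),\\
\Omega_{ik}=\langle\partial_i\Psi,J\partial_k\Psi\rangle,\qquad
\mathcal G_{ik}=\langle J\partial_i\Psi,\mathcal K J\partial_k\Psi\rangle .
\end{gathered}\tag{C1}
$$

The matrix $M$ is analytic in $\lambda$ and satisfies $M(\lambda)^\dagger=M(-\bar\lambda)$.

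We have $|\mathcal G_{ik}|\le C\|\partial_i\Psi\|\,\|\partial_k\Psi\|$. As $\delta,\lambda\to0$, the action of $\mathcal K$ near each pole tends to that of the single-pole inverse. Equation (B1) then gives, in the blocks $(\xi,\theta,c,\vartheta)$,

$$
\mathcal G\to\operatorname{diag}(\tfrac12,-\tfrac12,0,0).\tag{C2}
$$

In $\Omega$, the correction $w$ and the overlaps of different poles contribute $o(\sqrt\delta)$. Single-pole entries involving $\xi_j$ vanish by parity. By Lemma 2, up to $o(\sqrt\delta)$ the only nonzero entries of this antisymmetric matrix are

$$
\Omega_{c_j\theta_j}=\epsilon^2[\mu_0c_j+o(1)],\qquad\Omega_{c_j\vartheta_j}=-\epsilon^2[c_j+o(1)],\tag{C3}
$$

and their transposes.

### 2. Proof of Theorem 1

The strategy is the Krein-signature count [22]. We show that all $2N$ negative directions of $\mathcal L$ belong to modes that cannot grow.

*Phase modes.* Here $\epsilon^2=o(\sqrt\delta)$, so $\Omega=o(\sqrt\delta)$. The common phase $\bar\vartheta$ of the weak component needs separate treatment. Its row in $S_{\rm r}''$ is exactly zero. Since $\partial_{\bar\vartheta}\Psi=(0,iV)$,

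$$
\Omega_{i\bar\vartheta}=-\tfrac12\partial_i\|v\|^2=-\tfrac12\epsilon^2\big[\partial_i|c|^2+o(1)\big].
$$

Multiply this row and column of $M$ by $\sqrt\delta/\epsilon^2$. The rescaled tangent vector has norm $O(\sqrt\delta/\epsilon)=o(1)$, so its entries in $\mathcal G$ still tend to zero. Locally uniformly in $\Lambda$,

$$
\delta^{-1}M(\sqrt\delta\Lambda)\to M_0=E''+\tfrac12\Lambda^2\operatorname{diag}(1,-1,0,0)+\Lambda\,(ce^{\mathsf T}-ec^{\mathsf T}),
$$

where $e$ is the coordinate vector of $\bar\vartheta$.

For $\Lambda\ne0$, the last term confines variations of $c$ to the tangent plane of the sphere, with $\bar\vartheta$ as the Lagrange multiplier. Eliminating $c$ and $\vartheta$ with the help of Eq. (B7) gives

$$
\det M_0=C\Lambda^2\det\big(D^{\mathsf T}WD+\tfrac12\Lambda^2\big)\det\big(D^{\mathsf T}FD+\tfrac12\Lambda^2\big),\qquad C\ne0 .\tag{C4}
$$

The matrix $D^{\mathsf T}FD$ is tridiagonal with nonzero off-diagonal entries, so its $N-1$ positive eigenvalues $\omega_l^2/2$ are simple. By Lemma 4, none is an eigenvalue of $D^{\mathsf T}WD$. Each $\pm i\omega_l$ is thus a simple zero of $\det M_0$.

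By Hurwitz's theorem, $\det M$ has exactly one zero of the form $\sqrt\delta\,[\pm i\omega_l+o(1)]$. The symmetry $\lambda\mapsto-\bar\lambda$ forces this zero to be purely imaginary.

Its normalized null vector, in the rescaled coordinates, tends to a unit eigenvector $\theta$ of $D^{\mathsf T}FD$. Equations (B5), (B7), and (C2) give

$$
\langle\bar\psi,\mathcal L\psi\rangle=q^\dagger S_{\rm r}''q+\langle\bar{\tilde w},\mathcal L\tilde w\rangle
=\delta\big[-\tfrac12\omega_l^2-\tfrac12\omega_l^2+o(1)\big]<0 .
$$

Eigenfunctions with $\lambda+\lambda'\ne0$ are $\mathcal L$-orthogonal. The real and imaginary parts of these eigenfunctions therefore span an invariant space $\mathcal N_1$ of dimension $2(N-1)$. On it $\mathcal L$ is negative definite and the motion is bounded.

*Power modes.* Let $\psi_1=\frac12(\Psi+X\Psi_X)$ and $\psi_2=\partial_\mu\Psi$. Differentiating the stationary equations along the scaling family and in $\mu$ gives $\mathcal L\psi_1=-(U,\mu V)$ and $\mathcal L\psi_2=-(0,V)$. Hence

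$$
\big(\langle\psi_i,\mathcal L\psi_k\rangle\big)=-\frac14\begin{pmatrix}\|U\|^2+\mu\|V\|^2&\|V\|^2\\ \|V\|^2&2\partial_\mu\|V\|^2\end{pmatrix}.
$$

This matrix is negative definite, because $\|U\|^2\to2N$, $\|V\|^4=O(\epsilon^4)$, and $\partial_\mu\|V\|^2\gg\epsilon^4$ by Eq. (B10).

Both vectors $J\mathcal L\psi_i$ lie in $\ker\mathcal L$. It follows that the $\psi_i$ are constant in $t$ modulo the kernel. It also follows that they are $\mathcal L$-orthogonal to every eigenfunction with $\lambda\ne0$.

*Remaining perturbations.* The form $\mathcal L$ is negative definite on $\mathcal N=\mathcal N_1\oplus\operatorname{span}\{\psi_1,\psi_2\}$, which has dimension $2N$. By Eq. (B9), it is nonnegative on the $\mathcal L$-orthogonal complement $\mathcal P$ of $\mathcal N$, and it vanishes there only on $\ker\mathcal L$. Since $\mathcal L$ is a compact perturbation of a coercive form on $H^1$, there is $C_\delta>0$ with

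$$
\langle\psi,\mathcal L\psi\rangle\ge C_\delta\operatorname{dist}_{H^1}(\psi,\ker\mathcal L)^2,\qquad\psi\in\mathcal P .\tag{C5}
$$

The linearized flow conserves $\langle\psi,\mathcal L\psi'\rangle$ and preserves $\mathcal N+\ker\mathcal L$. It therefore preserves $\mathcal P$, where Eq. (C5) bounds the motion modulo the kernel. As $H^1=\mathcal N\oplus\mathcal P$, the soliton is linearly stable. $\Box$

For $N=2$, Eq. (C4) gives the two frequencies quoted in the main text. The centered dipole is fixed by the map $(u,v)(X)\mapsto(-u(-X),v(-X))$. Its simple phase eigenmode is close to a multiple of $(i(Q_1+Q_2),0)$, so it is odd under this map. Every symmetric perturbation orthogonal to $(U,0)$ and $(0,V)$ thus lies in $\mathcal P$. Equation (C5) is then the constrained coercivity condition of the energy method [23], which gives nonlinear orbital stability in the symmetric class.

### 3. Proof of Theorem 2

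Now $\sqrt\delta/\epsilon^2\to0$. Multiply all $c$ rows and columns of $M$ by this factor, and use Eqs. (B3), (B4), (C2), and (C3).

In the limit of $\delta^{-1}M(\sqrt\delta\Lambda)$, the positions decouple with the matrix $(1-s)D^{\mathsf T}D+\Lambda^2/2$. The remaining blocks are diagonalized by the eigenvectors of $D^{\mathsf T}D$, whose eigenvalues are $k=4\sin^2(\pi l/2N)$, $l=0,\dots,N-1$. For each $k$, the variables $(c,\theta,\vartheta)$ give

$$
\begin{vmatrix}-2\kappa&-\mu_0\Lambda&\Lambda\\ \mu_0\Lambda&-k-\Lambda^2/2&0\\ -\Lambda&0&k/s\end{vmatrix}
=\Big(k+\frac{\Lambda^2}2\Big)\Big(\frac{2\kappa k}s-\Lambda^2\Big)+\gamma^2k\Lambda^2 .
$$

None of these polynomials vanishes identically. Setting $\Lambda^2=-2k\zeta$ for $k>0$ and applying Hurwitz's theorem proves Eq. (9).

If $\kappa>0$, one root $\zeta$ is negative, which gives a real positive $\Lambda$.

If $\kappa<0$, put $\kappa_*=\sqrt{-\kappa/s}$. Lemma 2 gives $\kappa_*<\gamma$. For $g\ge3/\sqrt2$ and $\frac12<s<1$ we also have $\gamma=g\sqrt s/(1+s)>1$. Hence $|1-\kappa_*|<\gamma$.

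The sum of the roots, $1+\kappa_*^2-\gamma^2$, is then less than $2\kappa_*$, while their product is $\kappa_*^2$. The roots are therefore negative or nonreal, and some $\Lambda$ has a positive real part. In the nonreal case

$$
\operatorname{Re}\Lambda=\sqrt{2\left[\gamma^2-(1-\kappa_*)^2\right]}\;\sin\frac{\pi l}{2N}.\qquad\Box
$$

## References

[1] T. Ozawa *et al.*, Rev. Mod. Phys. **91**, 015006 (2019).

[2] M. C. Rechtsman *et al.*, Nature **496**, 196 (2013).

[3] D. Smirnova, D. Leykam, Y. Chong, and Y. Kivshar, Appl. Phys. Rev. **7**, 021306 (2020).

[4] D. Leykam and Y. D. Chong, Phys. Rev. Lett. **117**, 143901 (2016).

[5] S. Mukherjee and M. C. Rechtsman, Phys. Rev. X **11**, 041057 (2021).

[6] S. K. Ivanov *et al.*, ACS Photonics **7**, 735 (2020).

[7] D. D. J. M. Snee and Y.-P. Ma, arXiv:2608.06342.

[8] S. K. Ivanov, Y. V. Kartashov, M. Heinrich, A. Szameit, L. Torner, and V. V. Konotop, Phys. Rev. A **103**, 053507 (2021).

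[9] Q. Tang, Y. Zhang, Y. V. Kartashov, Y. Li, and V. V. Konotop, arXiv:2206.07982.

[10] E. A. Ostrovskaya, Y. S. Kivshar, Z. Chen, and M. Segev, Opt. Lett. **24**, 327 (1999).

[11] J. Yang, *Multiple permanent-wave trains in nonlinear systems*, arXiv:nlin/0506035.

[12] J. Yang, *A tail-matching method for the linear stability of multi-vector-soliton bound states*, arXiv:nlin/0506036.

[13] D. E. Pelinovsky and J. Yang, Stud. Appl. Math. **115**, 109 (2005).

[14] K. Yagasaki and S. Yamazoe, arXiv:2005.10317.

[15] E. A. Ostrovskaya, Y. S. Kivshar, D. V. Skryabin, and W. J. Firth, Phys. Rev. Lett. **83**, 296 (1999).

[16] L. Ling, D. E. Pelinovsky, and H. Su, Adv. Math. **495**, 110961 (2026); L. Ling and H. Su, arXiv:2510.12129.

[17] S. Bakrani, arXiv:2611.31846. The decay-rate ratio $1/2$ also separates regimes of the stationary problem discussed there.

[18] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986). The scalar pole interaction in Eq. (B4) is that of V. I. Karpman and V. V. Solov'ev, Physica D **3**, 487 (1981).

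[19] A. J. Wilkie, J. Amer. Math. Soc. **9**, 1051 (1996); L. van den Dries and C. Miller, Israel J. Math. **85**, 19 (1994).

[20] J. Ax, Ann. Math. **93**, 252 (1971).

[21] M. Bays, J. Kirby, and A. J. Wilkie, Bull. London Math. Soc. **42**, 917 (2010).

[22] T. Kapitula, P. G. Kevrekidis, and B. Sandstede, Physica D **195**, 263 (2004); D. E. Pelinovsky, Proc. R. Soc. A **461**, 783 (2005).

[23] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
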